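\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{array}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\var}{\operatorname{var}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\V}{\mathcal V}

\begin{document}

\title{Varieties of associative algebras \\ with polynomial central codimension growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq1$ we determine, up to PI-equivalence, the associative algebras in characteristic zero whose central codimensions are $\mathcal O(n^d)$. The case $d=1$ is a theorem of Cota, Ioppolo and Vieira. We construct the generating algebras and find the unique smallest family of excluded algebras. We also show that the bound holds exactly when the quotient by some central ideal has ordinary codimensions $\mathcal O(n^d)$. This yields the $z$-minimal varieties of every degree. There are sixteen of degree three and infinitely many of each higher degree, so a finite exclusion criterion exists only for $d\leq2$. For $d=2$ the generators are thirteen algebras and a family indexed by the projective line, and seventeen algebras have to be excluded.
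\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an associative algebra over a field $F$ of characteristic zero. Its codimension $c_n(A)$ counts the multilinear polynomials of degree $n$ that are linearly independent as functions on $A$. If $A$ satisfies a polynomial identity, this sequence is exponentially bounded \cite{RG}. It is polynomially bounded exactly when the variety of $A$ contains neither the Grassmann algebra nor the upper triangular $2\times2$ matrices \cite{Kem}.

Inside the polynomial range, much of the classification has been done one degree at a time. Linear growth was treated by Giambruno and La Mattina \cite{GLa}, the minimal varieties of quadratic growth by Jorge and Vieira \cite{JV}, and all varieties of quadratic growth by Cota, Matos and Quintino \cite{CMQ}. For unital algebras, Giambruno, La Mattina and Zaicev \cite{GLZ} described the minimal varieties of every degree by means of proper polynomials.

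The central codimensions $c_n^z(A)$, introduced by Regev \cite{RegevCentral}, count polynomials modulo those with central values. They are polynomially bounded together with the ordinary ones \cite{GZ19}. In that case, Cota and Veiga \cite{CV} proved that they eventually agree with a polynomial which, if nonzero, has degree at most two less than the ordinary degree. The algebras with bounded central codimensions are known \cite{CN,CIV}. Cota, Ioppolo and Vieira \cite[Theorem~5.4]{CIV} described those with $c_n^z(A)=\mathcal O(n)$ by six generating and seven excluded algebras. They deduced that there are five $z$-minimal varieties of degree two.

We solve the classification problem for $c_n^z(A)=\mathcal O(n^d)$ for every $d\geq1$, with no assumption on dimension or on a unit (Theorem~\ref{main}). To each linear functional $\phi$ on certain explicit spaces of paths we attach a finite-dimensional algebra $M(\phi)$, and we compute the degree of its central codimensions. The algebras with $c_n^z(A)=\mathcal O(n^d)$ are, up to PI-equivalence and a nilpotent summand, the finite direct sums of those $M(\phi)$ for which this degree is at most $d$. The excluded algebras are the generators of the $z$-minimal varieties of degree $d+1$, together with one more algebra if $d$ is even and two more if $d$ is odd. These exceptional algebras are built from finite-dimensional Grassmann algebras.

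We obtain the $z$-minimal varieties of every degree as a corollary. Their numbers in degrees $0,1,2,3$ are $1,2,5,16$, the first three values being those of \cite{CIV}. From degree four on there are infinitely many. Hence the generating family is finite only for $d\leq1$ and the excluded family only for $d\leq2$, so a description with parameters cannot be avoided. The last section works out the case $d=2$ in full.

The method extends the use of proper polynomials in \cite{GLP,GLZ} from algebras with a unit to algebras with a distinguished idempotent. Identities involving idempotents have been considered before, see for instance \cite{Berele}. The algebras $M(\phi)$ are syntactic algebras in the sense of Reutenauer \cite{Reu}.

\section{Identities, central polynomials and codimensions}

All algebras are associative, possibly without unit, over a field $F$ of characteristic zero. We write $\Id(A)$ for the ideal of identities of $A$ in the free nonunital algebra $F\langle X\rangle$. The space of polynomials with all values in the center $Z(A)$ is $\Id^z(A)$. If $P_n$ denotes the multilinear polynomials in $x_1,\ldots,x_n$, then
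\[
c_n(A)=\dim_F\frac{P_n}{P_n\cap\Id(A)}
\quad\mbox{ and }\quad
c_n^z(A)=\dim_F\frac{P_n}{P_n\cap\Id^z(A)}.
\]
The notation $A\sim_TB$ means $\Id(A)=\Id(B)$, and $\var(A)$ is the variety generated by $A$. Commutators are left-normed. If $B\in\var(A)$, then $\Id^z(A)\subseteq\Id^z(B)$ and $c_n^z(B)\leq c_n^z(A)$. For arbitrary $A$ and $B$,
\[
\max\{c_n^z(A),c_n^z(B)\}\leq c_n^z(A\oplus B)\leq c_n^z(A)+c_n^z(B).
\]
Following \cite{CIV}, a variety is \emph{$z$-minimal of degree $d$} if its central codimensions are $\Theta(n^d)$, while those of each proper subvariety are eventually zero or $\Theta(n^t)$ with $t<d$.

Let $\G$ be the unital Grassmann algebra on countably many generators, and $\G_{m}$ the one on $m$ generators. Let $UT_m$ be the algebra of upper triangular matrices. For a nonzero word $\varepsilon=\varepsilon_1\cdots\varepsilon_m$ in $0$ and $1$, let $U_\varepsilon\subseteq UT_m$ be spanned by $\sum\varepsilon_ie_{ii}$ and the strictly upper triangular matrices. The algebras of \cite{CIV} are then
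\begin{gather*}
A_1=U_{10},\quad A_1^*=U_{01},\quad A_4=U_{100},\quad A_4^*=U_{001},\quad A_5=U_{010},\quad A_6=U_{101},\\
A_7=U_{1111},\quad A_8=U_{1110},\quad A_8^*=U_{0111},\quad K=U_{1011}.
\end{gather*}
For $m\geq0$ we also put
\[
H_{2m}=\G_{2m}\otimes A_1\quad\mbox{ and }\quad H_{2m}^*=\G_{2m}\otimes A_1^*.
\]

Writing $B=Fe\dotplus J$ will always mean that $B$ is finite-dimensional, $e$ is a nonzero idempotent and $J$ is the radical. We use the following result of \cite{Kem,GZ01,GZ19}, in the form given in \cite[Proposition~2.5]{CIV}.

\begin{proposition}\label{kemer}
For an algebra $A$ the following conditions are equivalent:
\begin{enumerate}
\item $c_n^z(A)$ is polynomially bounded;
\item $\G,UT_2\notin\var(A)$;
\item $A$ is PI-equivalent to a finite direct sum of algebras, each nilpotent or of the form $Fe\dotplus J$.
\end{enumerate}
\end{proposition}

\begin{remark}\label{upper}
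If $C\subseteq Z(A)$ is an ideal, then $\Id(A/C)\subseteq\Id^z(A)$, so $c_n^z(A)\leq c_n(A/C)$. If $B=Fe\dotplus J$ and $J^q=0$, then $c_n(B)=\mathcal O(n^{q-1})$, because a nonzero evaluation on a basis has fewer than $q$ radical entries. Compare \cite[Lemma~3.6]{CIV}.
\end{remark}

Let $\Gamma_k\subseteq P_k$ be the space of \emph{proper} polynomials, spanned by the products of commutators, and put $\Gamma_0=F$. For a unital algebra $R$ one has \cite[Theorem~4.3.12]{Drensky}
\begin{equation}\label{binomial}
c_n(R)=\sum_{k=0}^n\binom nk\dim_F\frac{\Gamma_k}{\Gamma_k\cap\Id(R)}.
\end{equation}

Let $s_k$ be the restriction to $\Gamma_k$ of the functional $x_{\sigma(1)}\cdots x_{\sigma(k)}\mapsto\sgn\sigma$. It is given by evaluation on the generators of $\G_k$, so $s_k\neq0$ exactly when $k$ is even. By complete reducibility, every alternating functional on $\Gamma_k$ extends to an alternating functional on $P_k$, and is therefore a multiple of $s_k$.

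The first part of the next lemma is classical, compare \cite{GLP}. We prove both parts together.

\begin{lemma}\label{unital}
Let $R$ be a unital algebra.
\begin{enumerate}
\item If $k\geq1$ and $\Gamma_k\subseteq\Id(R)$, then every element of $\Gamma_{k+1}$ is skew-symmetric as a function on $R$.
\item If $k\geq2$ and $\Gamma_k\subseteq\Id^z(R)$, then $\Gamma_{k+1}\subseteq\Id^z(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear for $k=1$, so let $k\geq2$. Let $\Lambda\subseteq\Gamma_{k+1}$ be spanned by the products containing a commutator of length at least three. Such a product arises from an element of $\Gamma_k$ by substituting a commutator for a variable. So $\Lambda$ consists of identities in (1) and of central polynomials in (2). It remains to treat products $c_1\cdots c_m$ of commutators of length two, with $2m=k+1\geq4$. Below, $h$ and $h'$ are products of such commutators, with $m-2$ factors in total.

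(1) Put $g(x)=h[x,y,t]h'$. Expanding by the Leibniz rule and moving $x_1,x_2$ to the left gives
\[
g(x_1x_2)\equiv x_1g(x_2)+x_2g(x_1)+h\bigl([x_1,t][x_2,y]+[x_1,y][x_2,t]\bigr)h'\pmod\Lambda.
\]
Hence the last term is an identity. So $c_1\cdots c_m$ changes sign when the second variables of two adjacent commutators are exchanged. These exchanges and those inside a commutator generate $S_{2m}$.

(2) Now put $g(t)=h[x,y,t]h'$. Then $g(t_1t_2)\equiv t_1g(t_2)+t_2g(t_1)$ modulo $\Lambda$. Commuting with a new variable $t_3$ shows that $[t_1,t_3]g(t_2)+[t_2,t_3]g(t_1)$ is an identity. Thus
\[
\Psi(x_1,\ldots,x_5)=[x_4,x_5]\,h[x_1,x_2,x_3]h'
\]
is skew-symmetric on $R$ in $x_1,x_2$ and in $x_3,x_4,x_5$.

Fix values of the variables in $h,h'$, and fix $b_1,\ldots,b_5\in R$. The element $(\sgn\sigma)\Psi(b_{\sigma(1)},\ldots,b_{\sigma(5)})$ depends only on the set $\{i,j\}=\{\sigma(1),\sigma(2)\}$; call it $\psi_{ij}$. The Jacobi identity gives $\psi_{ij}+\psi_{jl}+\psi_{li}=0$ for distinct $i,j,l$. Adding these relations for $ijl$ and $ijr$ and subtracting those for $ilr$ and $jlr$, we get $\psi_{ij}=\psi_{lr}$ for disjoint pairs. Two pairs that meet are both disjoint from a third pair. So all $\psi_{ij}$ are equal, and then they are zero. Hence $\Psi\in\Id(R)$.

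Finally, $[c_1\cdots c_m,y]=\sum_ic_1\cdots[c_i,y]\cdots c_m$. The terms with $i\geq2$ have the form $\Psi$. The polynomial $[c_1,y]c_2\cdots c_{m-1}$ has degree $k$ and so is central. Therefore the first term equals $c_m[c_1,y]c_2\cdots c_{m-1}$ on $R$, which again has the form $\Psi$.
\end{proof}

\section{Proper polynomials for algebras with an idempotent}

Consider the quiver with vertices $0,1$ and countably many arrows of each of four kinds:
\[
a_r\colon1\to1,\qquad u_r\colon1\to0,\qquad v_r\colon0\to1,\qquad w_r\colon0\to0.
\]
Paths are composed from left to right, and we often omit indices. Let $\cP$ be the subalgebra of the path algebra spanned by the paths of positive length and the trivial path $e$ at the vertex $1$. The full path algebra is $\cP^1=F1+\cP$.

Let $B$ be an algebra with an idempotent, also written $e$, and let $B_{ij}=\{b\mid eb=ib,\ be=jb\}$. Sending each arrow $i\to j$ to an element of $B_{ij}$, and $e$ to $e$, defines a homomorphism $\cP\to B$. The intersection of the kernels of these evaluations is denoted by $\Id(B,e)$, and its elements are said to vanish on $B$. For a variety $\V$, let $T(\V)$ be the ideal spanned by the values on $\cP$ of the identities of $\V$. It is homogeneous in each arrow and with respect to the endpoints of paths. Both $\Id(B,e)$ and $T(\V)$ are \emph{closed} ideals, that is, they are stable under all endomorphisms of $\cP$ fixing $e$. If $B\in\V$, then $T(\V)\subseteq\Id(B,e)$.

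Given vertices $i,j$ and a finite set $Y$ of arrows, put $\nu=(i,j;Y)$. Let $\E_\nu\subseteq\cP$ be spanned by the paths from $i$ to $j$ that use each arrow of $Y$ once and no other arrow. We call $\nu$ a \emph{type} of degree $|Y|$ if such paths exist and visit the vertex $1$. The second requirement only rules out paths made of $w$-arrows. The type is \emph{diagonal} if $i=j$, and \emph{pure} if $i=j=1$ and $Y$ consists of $a$-arrows. The group $S_\nu$ of permutations of $Y$ preserving the four kinds acts on $\E_\nu$. Up to renaming arrows, there are finitely many types of each degree.

For an $a$-arrow $a\in Y$, let $\partial_a$ be the substitution $a\mapsto e$. The \emph{proper polynomials of type $\nu$} form the $S_\nu$-module
\[
\Gamma_\nu=\{g\in\E_\nu\mid\partial_ag=0\text{ for every $a$-arrow }a\in Y\}.
\]

On each path of type $\nu$ we mark one visit to the vertex $1$. We take the start if $i=1$, the end if $(i,j)=(0,1)$, and the end of the $v$-arrow of least index if $i=j=0$. For an $a$-arrow $a\notin Y$, let $L_a$ insert $a$ at the marked place. In the three cases, $L_ag$ is $ag$, $ga$, or the result of a substitution $v\mapsto va$. So $L_a$ and $\partial_a$ preserve closed ideals. Moreover, $\partial_aL_ag=g$ and $\partial_{a'}L_a=L_a\partial_{a'}$ for $a'\neq a$.

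Let $\pi\colon\E_\nu\to\E_\nu$ be the product, in order of index, of the operators $\pi_a=1-L_a\partial_a$, where $a$ runs over the $a$-arrows of $Y$.

\begin{lemma}\label{projection}
The map $\pi$ is a projection onto $\Gamma_\nu$, and $\pi(I\cap\E_\nu)=I\cap\Gamma_\nu$ for each closed ideal $I$. If $I,I'$ are closed and $I\cap\Gamma_\nu\subseteq I'$ for all $\nu$, then $I\cap\E_\nu\subseteq I'$ for all $\nu$.
\end{lemma}

\begin{proof}
We have $\partial_a\pi_a=0$ and $\partial_{a'}\pi_a=\pi_a\partial_{a'}$ for $a'\neq a$. Also, $\pi_a$ fixes $\Gamma_\nu$ and preserves $I$. This proves the first assertion. For the second, use induction on the degree. If $g\in I\cap\E_\nu$, then $\partial_ag\in I'$. So $\pi_ag$ lies in $I$ and is congruent to $g$ modulo $I'$. Repeating this gives $g\equiv\pi g\equiv0$ modulo $I'$.
\end{proof}

We next show that the ordinary identities of $Fe\dotplus J$ determine the identities involving $e$.

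\begin{lemma}\label{key}
If $B=Fe\dotplus J$, then $T(\var(B))\cap\E_\nu=\Id(B,e)\cap\E_\nu$ for every type $\nu$.
\end{lemma}

\begin{proof}
Let $g=\sum_m\lambda_mm\in\E_\nu$ vanish on $B$, where $m$ runs over paths. Call the arrows $x_1,\ldots,x_k$, and use the same letters for ordinary variables. Let $J^q=0$. Choose $p_1\in F[\tau]$ congruent to $0$ modulo $\tau^{2q}$ and to $1$ modulo $(\tau-1)^{2q}$. Put $p_0=1-p_1$ and $l=k\deg p_1+q$.

Suppose that $m=x_{i_1}\cdots x_{i_k}$ passes through the vertices $\varepsilon_0,\ldots,\varepsilon_k$, with marked place $s$. Then
\[
Q_m=\tau_s^l\prod_{r\neq s}p_{\varepsilon_r}(\tau_r/\tau_s)
\]
is a polynomial in $\tau_0,\ldots,\tau_k$ divisible by $\tau_s^q$. Let $f_m\in F\langle X\rangle$ be its image under the linear map
\[
\tau_0^{n_0}\cdots\tau_k^{n_k}\longmapsto y^{n_0}x_{i_1}y^{n_1}\cdots x_{i_k}y^{n_k},
\]
and put $f=\sum\lambda_mf_m$. Substituting $e$ for $y$ and the arrows for the $x_i$ sends $f_m$ to $Q_m(\varepsilon_0,\ldots,\varepsilon_k)m=m$. So $g$ is a value of $f$, and it suffices to prove $f\in\Id(B)$.

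By Zariski density we may evaluate $y$ at $b\in te+J$ with $0\neq t\in F$. Then $b^q(b-t)^q=0$, so only the class of $Q_m$ modulo the polynomials $\tau_r^q(\tau_r-t)^q$ matters. Modulo these,
\begin{equation}\label{congruence}
Q_m\equiv\tau_s^l\prod_{r=0}^kp_{\varepsilon_r}(\tau_r/t).
\end{equation}
To check this, we may assume by the Chinese remainder theorem that each $\tau_r$ satisfies $\tau_r^q=0$ or $(\tau_r-t)^q=0$. If $\tau_s^q=0$, both sides vanish. Otherwise $\tau_s$ is invertible and $p_1(\tau_s/t)=1$. If $\tau_r^q=0$, then $p_1(\tau_r/\tau_s)=0=p_1(\tau_r/t)$. If $(\tau_r-t)^q=0$, then $(\tau_r/\tau_s-1)^{2q}=0$, and both expressions equal $1$.

The element $e'=p_1(b/t)$ is an idempotent congruent to $e$ modulo $J$. By \eqref{congruence}, $f(b;b_1,\ldots,b_k)$ is a value of $L_ag$ on $(B,e')$: the arrow $a$ goes to $b^le'$, and $x_i$ goes to the appropriate Peirce component of $b_i$. Since $e'$ is conjugate to $e$ under $1+J$, we have $\Id(B,e')=\Id(B,e)$. So this value is zero.
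\end{proof}

We now describe $\Gamma_\nu$. An \emph{excursion} is a path $uw\cdots wv$, possibly without $w$-arrows. For a diagonal type $\nu$ we define two submodules of $\Gamma_\nu$, with $g$ ranging over proper polynomials:
\begin{itemize}
\item $\Delta_\nu$ is spanned by the elements $xg$ and $gx$ of type $\nu$, where $x$ is a $u$-arrow or a $v$-arrow;
\item $C_\nu$ is spanned by the elements $[g,x]$ of type $\nu$, where $x$ is an $a$-arrow or a $w$-arrow.
\end{itemize}
In the definition of $\Delta_\nu$, the type of $g$ is necessarily off-diagonal. For pure types, $\Delta_\nu=0$.

\begin{lemma}\label{span}
Let $\nu=(i,j;Y)$ be a type.
\begin{enumerate}
\item If $i=j=1$, then $\Gamma_\nu$ is spanned by products of excursions and of commutators in $a$-arrows and excursions. In particular, $\Gamma_\nu=\Gamma_k$ if $\nu$ is pure of degree $k$.
\item For $(i,j)=(1,0)$, $(0,1)$ and $(0,0)$, respectively, $\Gamma_\nu$ is spanned by elements
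\[
g\,uw\cdots w,\qquad w\cdots wv\,g,\qquad w\cdots wv\,g\,uw\cdots w,
\]
with $g$ as in (1). The strings of $w$-arrows may be empty, and $g$ may be $e$.
\item If $\nu$ is diagonal and not pure, then $\Gamma_\nu=\Delta_\nu+C_\nu$.
\item If $\nu$ is pure of degree $k\geq2$, then $\Gamma_\nu$ is spanned by $C_\nu$ and elements $[a,a']g$ with $g$ proper.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebra $e\cP e$ is the free unital algebra on the $a$-arrows and the excursions. By the Poincar\'e--Birkhoff--Witt theorem, each $g\in\E_\nu$ is a sum $\sum_Sa_Sg_S$. Here $a_S$ is the ordered product of a set $S$ of $a$-arrows, and $g_S$ is a combination of the stated products, hence proper. If $S$ is maximal with $g_S\neq0$, then applying $\partial_a$ for all $a\in S$ gives $g_S$. So $g$ is proper exactly when $g=g_\varnothing$.

(2) Each path factors uniquely in the displayed way, with a path from $1$ to $1$ in place of $g$. The maps $\partial_a$ act only on that factor.

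(4) We use the formula
\begin{equation}\label{leibniz}
[c,x]g=[cg,x]-c[g,x].
\end{equation}
If $c$ and $g$ are proper and $x$ is an $a$-arrow, then $[cg,x]\in C_\nu$. So, modulo $C_\nu$, the first commutator of a product can be shortened until it has length two.

(3) Let $i=j=0$. Modulo $C_\nu$, the initial $w$-arrows of an element in (2) can be moved to its end. The result begins with $v$ and lies in $\Delta_\nu$.

Let $i=j=1$, and take a product as in (1). If $c$ is a commutator in $a$-arrows and $g$ is proper, then $[g,c]\in C_\nu$ by the Jacobi identity. So we may rotate the factors until the first one involves an excursion $\ell$. That factor is $\ell$ or a combination of commutators beginning with $\ell$, and we shorten it by \eqref{leibniz}. The term $[cg,x]$ lies in $C_\nu$ if $x$ is an $a$-arrow, and in $\Delta_\nu$ if $x$ is an excursion. We end with elements $\ell g\in\Delta_\nu$.
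\end{proof}

\begin{lemma}\label{lower}
Let $e$ be an idempotent of an algebra $B$, and let $g$ be proper of degree $k$. If $g$ or $L_ag$ takes a noncentral value on $B$, then there is $m$ such that $c_n^z(B)\geq\binom{n-m}{k}$ for all $n\geq m+k$.
\end{lemma}

\begin{proof}
Every value of $g$ is a value of $L_ag$. So let $L_ag$ take the value $c\notin Z(B)$ when $a\mapsto b_0\in B_{11}$ and the arrows of $g$ go to $b_1,\ldots,b_k$.

Put $e^{(1)}=e$ and $e^{(0)}=1-e$. In $L_ag$, replace $a$ by $ex_0e$, and replace the $r$th arrow, say $i\to j$, by $e^{(i)}x_re^{(j)}$. After expansion every word contains $e$. Using $e=e^2$, we may assume that all words contain it exactly $m-1$ times. Replace these occurrences by $y_1,\ldots,y_{m-1}$. This gives a multilinear polynomial $f(y;x_0;x_1,\ldots,x_k)$. At $y_1=\cdots=y_{m-1}=e$, it computes $L_ag$ on the Peirce components of its other arguments. Since $g$ is proper, this value is zero if moreover $x_r=e$ for some $r\geq1$.

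For a subset $S=\{i_1<\cdots<i_k\}$ of $\{1,\ldots,n-m\}$, consider the multilinear polynomial of degree $n$
\[
f_S=f\Bigl(y;\ y_m\prod_{i\notin S}t_i;\ t_{i_1},\ldots,t_{i_k}\Bigr).
\]
Evaluate $y_m\mapsto b_0$, $t_{i_r}\mapsto b_r$, and all other variables at $e$. Then $f_S\mapsto c$, while $f_{S'}\mapsto0$ for $S'\neq S$. Hence the $f_S$ are linearly independent modulo $\Id^z(B)$.
\end{proof}

\section{Algebras with prescribed central codimension growth}

By a \emph{functional} of type $\nu$ we mean a nonzero element $\phi\in\Gamma_\nu^*$. Its degree is the degree $D$ of $\nu$. We call $\phi$ \emph{irreducible} if the module $FS_\nu\phi$ is irreducible. We call it \emph{invariant} if $\nu$ is pure and $\phi(C_\nu)=0$. Put
\[
\zeta(\phi)=
\begin{cases}
D,&\text{if $\nu$ is off-diagonal},\\
D-1,&\text{if $\nu$ is diagonal and $\phi$ is not invariant},\\
D-2,&\text{if $\phi$ is invariant}.
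\end{cases}
\]
By complete reducibility, $FS_\nu\phi$ always contains an irreducible functional with the same value of $\zeta$.

Let $\theta\colon\cP\to F$ equal $\phi\circ\pi$ on $\E_\nu$ and vanish on all other paths. We define
\[
M(\phi)=\cP/\{f\in\cP\mid\theta(\cP^1f\cP^1)=0\},
\]
the quotient by the largest ideal contained in $\ker\theta$. This ideal contains the arrows not occurring in $\nu$ and the paths of length greater than $D$. It does not contain $e$. Hence $M(\phi)=Fe\dotplus J$ with $J^{D+1}=0$, and $J^D\subseteq M(\phi)_{ij}$ if $\nu=(i,j;Y)$ and $D\geq1$. If $\nu$ is pure, $e$ is the unit of $M(\phi)$. If $D=0$, then $M(\phi)=F$.

\begin{example}\label{path}
Suppose that $\theta$ is the coefficient of a single path, with vertex sequence $\varepsilon$. Then $e$ and the subpaths of positive length form a basis of $M(\phi)$, so $M(\phi)\cong U_\varepsilon$.
\end{example}

We say that $\phi$ \emph{occurs} in a variety $\V$ if $M(\phi)\in\V$.

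\begin{lemma}\label{occurs}
Let $\phi$ be a functional of type $\nu$ and degree $D$.
\begin{enumerate}
\item $\phi$ occurs in $\V$ if and only if it vanishes on $T(\V)\cap\Gamma_\nu$. For $B=Fe\dotplus J$, it occurs in $\var(B)$ if and only if it vanishes on $\Id(B,e)\cap\Gamma_\nu$.
\item An element of $\Gamma_\nu$ vanishes on $M(\phi)$ if and only if it is annihilated by $FS_\nu\phi$. Up to renaming arrows, the functionals of degree at least $D$ that occur in $\var(M(\phi))$ are the nonzero elements of $FS_\nu\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $M(\phi)\in\V$ if and only if $\theta(T(\V))=0$. By homogeneity this means $\theta(T(\V)\cap\E_\nu)=0$. Now apply Lemmas~\ref{projection} and~\ref{key}.

(2) A proper polynomial $g$ of degree $k$ vanishes on $M(\phi)$ exactly when
\begin{equation}\label{test}
\theta\bigl(p\,g(m_1,\ldots,m_k)\,p'\bigr)=0
\end{equation}
for all paths $p,p'\in\cP^1$ and all paths $m_r\in\cP$ with the correct endpoints. If some $m_r=e$, this holds because $g$ is proper. So, for $k\geq D$, \eqref{test} can fail only if $k=D$, the paths $p,p'$ are trivial, and the substitution renames the type of $g$ into $\nu$. Since $\theta=\phi$ on $\Gamma_\nu$, the first assertion follows. We also see that proper polynomials of all other types of degree at least $D$ vanish on $M(\phi)$. The second assertion now follows from (1).
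\end{proof}

By (1), renaming arrows does not change $\var(M(\phi))$, and from now on we identify types that differ by a renaming. By (2), two functionals give PI-equivalent algebras exactly when they generate the same submodule of the same $\Gamma_\nu^*$.

\begin{proposition}\label{degree}
Let $\phi$ have degree $D\geq1$ and put $M=M(\phi)$. Then $c_n^z(M)=\Theta(n^{\zeta(\phi)})$. Moreover, $M$ has an ideal $C\subseteq Z(M)$ with $c_n(M/C)=\mathcal O(n^{\zeta(\phi)})$.
\end{proposition}

\begin{proof}
By Remark~\ref{upper} and Lemma~\ref{lower}, it suffices to find $C$, and a proper polynomial $g$ of degree $\zeta(\phi)$ such that $g$ or $L_ag$ is not central. Note that a nonzero element of $M_{10}$ or $M_{01}$ does not commute with $e$.

If $\nu$ is off-diagonal, take $C=0$ and any $g$ with $\phi(g)\neq0$.

Let $\nu$ be diagonal and $\phi$ not invariant. Then $C=J^D$ is central, and $c_n(M/C)=\mathcal O(n^{D-1})$. By Lemma~\ref{span}(3), or by definition if $\nu$ is pure, $\phi$ is nonzero on $\Delta_\nu$ or on $C_\nu$. In the first case an off-diagonal proper polynomial of degree $D-1$ is nonzero on $M$. In the second, some $[g,x]$ is nonzero on $M$, with $g$ proper of degree $D-1$.

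Let $\phi$ be invariant, so that $M$ is unital and $D\geq2$. Let $C$ be spanned by $J^D$ and the values of $\Gamma_{D-1}$. These values lie in $J^{D-1}$, so $C$ is an ideal. It is central because $C_\nu$ vanishes on $M$, by Lemma~\ref{occurs}(2). All proper polynomials of degree at least $D-1$ vanish on $M/C$, so \eqref{binomial} gives $c_n(M/C)=\mathcal O(n^{D-2})$. By Lemma~\ref{span}(4), there is a proper $g$ of degree $D-2$ such that
\[
[a,a']g=[ag,a']-a[g,a']
\]
is nonzero on $M$. Hence $g$ or $ag=L_ag$ is not central.
\end{proof}

\begin{lemma}\label{reduction}
If $c_n^z(A)$ is polynomially bounded, then $A\sim_TM(\phi_1)\oplus\cdots\oplus M(\phi_r)\oplus N$, with $r\geq0$, all $\phi_i$ irreducible and $N$ nilpotent. Thus $c_n^z(A)$ is eventually zero or is $\Theta(n^t)$, where $t$ is the largest value of $\zeta$ on the functionals occurring in $\var(A)$.
\end{lemma}

\begin{proof}
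Put $\V=\var(A)$. By Proposition~\ref{degree}, the functionals occurring in $\V$ have bounded degree. For each type $\nu$, choose a basis of the annihilator of $T(\V)\cap\Gamma_\nu$ consisting of irreducible functionals. Let $M$ be the direct sum of the finitely many algebras $M(\phi)$ so obtained. By Lemma~\ref{occurs}(1), $M\in\V$ and $T(\var(M))\cap\Gamma_\nu\subseteq T(\V)$ for all $\nu$. By Lemma~\ref{projection}, the same inclusion holds with $\E_\nu$ in place of $\Gamma_\nu$.

Take a direct sum as in Proposition~\ref{kemer}(3), and choose $q$ so that the $q$th power of its radical is zero. Let $f\in P_n\cap\Id(M)$ with $n\geq q$. Then $f$ vanishes on the nilpotent summands. On a summand $Fe\dotplus J$, it suffices to evaluate $f$ at $e$ and at elements of the Peirce components of $J$, using $e$ at least once. Such an evaluation factors through the substitution of $e$ and of distinct arrows in $f$. That substitution gives an element of $\sum_\nu T(\var(M))\cap\E_\nu\subseteq T(\V)$, so the evaluation is zero.

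Thus $A$ and $M$ have the same multilinear identities of degree at least $q$. It follows that $A\sim_TM\oplus N$ for $N=F\langle X\rangle/(\Id(A)+F\langle X\rangle^q)$. The last assertion follows from Proposition~\ref{degree}.
\end{proof}

The next lemma helps to recognize familiar algebras among the $M(\phi)$. Put $\Gamma_\mu(B)=\Gamma_\mu/(\Gamma_\mu\cap\Id(B,e))$.

\begin{lemma}\label{recognize}
Let $B=Fe\dotplus J$ with $B_{00}=0$, and suppose that every $\Gamma_\mu(B)$ is zero or irreducible. Let $\phi$ occur in $\var(B)$, and suppose that $\Gamma_\mu(M(\phi))\neq0$ whenever $\Gamma_\mu(B)\neq0$. Then $B\sim_TM(\phi)$.
\end{lemma}

\begin{proof}
Put $M=M(\phi)$. By Lemma~\ref{key}, $\Gamma_\mu(M)$ is a quotient of $\Gamma_\mu(B)$, so the two are equal. By Lemma~\ref{projection}, every $T(\var(M))\cap\E_\mu$ vanishes on $B$. Substituting distinct $a$-, $u$- and $v$-arrows in a multilinear identity of $M$ gives a sum of elements of these spaces. Since $B_{00}=0$, that identity holds in $B$.
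\end{proof}

Define $s_{2m}'(gu)=s_{2m}(g)$ and $s_{2m}''(vg)=s_{2m}(g)$ for $g\in\Gamma_{2m}$. These are off-diagonal functionals of degree $2m+1$.

\begin{lemma}\label{grassmann}
We have $M(s_{2m})\sim_T\G_{2m}$, $M(s'_{2m})\sim_TH_{2m}$ and $M(s''_{2m})\sim_TH^*_{2m}$. Up to scalars, the functionals occurring in $\var(\G_{2m})$ are the $s_{2j}$ with $0\leq j\leq m$. For $H_{2m}$ one adds the $s'_{2j}$, and for $H_{2m}^*$ the $s''_{2j}$, with $0\leq j\leq m$. Moreover,
\[
\zeta(s_{2j})=2j-2\quad\mbox{ and }\quad\zeta(s'_{2j})=\zeta(s''_{2j})=2j+1.
\]
\end{lemma}

\begin{proof}
Put $g_j=[a_1,a_2]\cdots[a_{2j-1},a_{2j}]$ and $g_0=e$. On a Grassmann algebra, commutators are central and $g_j$ is skew-symmetric. So $s_{2j}$ is invariant, and the nonzero modules $\Gamma_\mu(\G_{2m})$ are one-dimensional, spanned by $g_0,\ldots,g_m$.

In $H_{2m}$, with $e=1\otimes e_{11}$, the $01$- and $00$-components are zero. The $11$-component is $\G_{2m}$ and acts faithfully on the $10$-component. By Lemma~\ref{span}, the nonzero $\Gamma_\mu(H_{2m})$ are one-dimensional, spanned by $g_j$ and $g_ju$ for $j\leq m$. The case of $H^*_{2m}$ is symmetric. Lemma~\ref{occurs}(1) now gives the lists of functionals.

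If $g_m$, $g_mu$ or $vg_m$ is nonzero on an algebra, so is each product of consecutive factors in it. Hence Lemma~\ref{recognize} gives the three equivalences.
\end{proof}

\section{Varieties with central codimension growth of degree at most $d$}

In this section we prove the classification. Let $\mathcal L_d$ be the family of algebras $M(\phi)$ with $\phi$ irreducible and $\zeta(\phi)\leq d$. Thus $\phi$ has degree at most $d$, or is diagonal of degree $d+1$, or is invariant of degree $d+2$.

Let $\mathcal Z_d$ be the family of algebras $M(\phi)$ with $\phi$ irreducible, of type $\nu$, and satisfying one of the following conditions:
\begin{itemize}
\item[(Z1)] $\nu$ is off-diagonal of degree $d$;
\item[(Z2)] $\nu$ is diagonal of degree $d+1$, $\phi(\Delta_\nu)=0$, and $\phi$ is not invariant;
\item[(Z3)] $d$ is even and $\phi$ is a multiple of $s_{d+2}$, so that $M(\phi)\sim_T\G_{d+2}$.
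\end{itemize}
In all three cases $\zeta(\phi)=d$. Finally, for $d\geq1$ put
\[
\mathcal J_d=
\begin{cases}
\mathcal Z_{d+1}\cup\{H_{d+1},H_{d+1}^*\},&\text{if $d$ is odd},\\
\mathcal Z_{d+1}\cup\{\G_{d+4}\},&\text{if $d$ is even}.
\end{cases}
\]

In the next two lemmas, $\phi$ is irreducible of type $\nu$ and degree $D\geq1$, and $M=M(\phi)$. We write $\psi\prec\phi$ if $\psi$ has degree less than $D$ and occurs in $\var(M)$. By Lemma~\ref{occurs}(1), a proper polynomial of degree less than $D$ vanishes on $M$ exactly when it is annihilated by every $\psi\prec\phi$ of its type.

\begin{lemma}\label{dropone}
We have $\zeta(\psi)<\zeta(\phi)$ for all $\psi\prec\phi$ if and only if $\phi$ satisfies one of \textup{(Z1)--(Z3)} with $d=\zeta(\phi)$.
\end{lemma}

\begin{proof}
If $\nu$ is off-diagonal, both conditions hold.

Let $\nu$ be diagonal and $\phi$ not invariant, so that $\zeta(\phi)=D-1$. The first condition says that no $\psi\prec\phi$ is off-diagonal of degree $D-1$. Equivalently, all off-diagonal proper polynomials $g$ of degree $D-1$ vanish on $M$. This implies $\phi(\Delta_\nu)=0$. Conversely, suppose that \eqref{test} fails for such a $g$. No $m_r$ equals $e$, and since $\nu$ is diagonal, $p$ or $p'$ contains a $u$-arrow or a $v$-arrow. Counting lengths shows that $p\,g(m_1,\ldots,m_{D-1})\,p'\in\Delta_\nu$. So $\phi(\Delta_\nu)\neq0$.

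Let $\phi$ be invariant. If $\phi$ is a multiple of $s_D$, the first condition holds by Lemma~\ref{grassmann}. Conversely, assume the first condition. Then every $\psi\prec\phi$ of degree $D-1$ is invariant, so $\Gamma_{D-2}$ is central on the unital algebra $M$. So is $\Gamma_{D-1}$, because $\phi$ is invariant. Let $g(x)\in\Gamma_{D-2}$, where $x$ is any one of its variables. The polynomial
\[
g(x_1x_2)-x_1g(x_2)-x_2g(x_1)
\]
vanishes when any variable is replaced by $1$. So it lies in $\Gamma_{D-1}$ and is central. Commuting it with $y$ gives the identity $[x_1,y]g(x_2)+[x_2,y]g(x_1)=0$ on $M$. Hence $[x_1,y]g$ changes sign when $x_1$ is exchanged with any other variable, and so it is skew-symmetric on $M$. By Lemma~\ref{span}(4), $\phi$ is alternating. Therefore $D$ is even and $\phi$ is a multiple of $s_D$.
\end{proof}

\begin{lemma}\label{droptwo}
Suppose that $\zeta(\phi)\geq3$ and that $\zeta(\psi)\leq\zeta(\phi)-2$ for all $\psi\prec\phi$. Then $\phi$ is a multiple of $s_{2m}$, $s'_{2m}$ or $s''_{2m}$ for some $m\geq1$.
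\end{lemma}

\begin{proof}
If $\phi$ is invariant, apply Lemma~\ref{dropone}. Two cases remain.

\smallskip
\noindent\textbf{Case 1.} $\nu$ is diagonal and $\phi$ is not invariant.

Here $D\geq4$, and every $\psi\prec\phi$ of degree $D-1$ is invariant. Therefore the proper polynomials of degree $D-1$ and nonpure type vanish on $M$, and $\Gamma_{D-2}$ is central on $M_{11}$. If $\nu$ is not pure, then $\Delta_\nu$ and $C_\nu$ lie in the ideal generated by those nonpure polynomials. Lemma~\ref{span}(3) then gives $\phi=0$. If $\nu$ is pure, Lemma~\ref{unital}(2) shows that $\Gamma_{D-1}$ is central on $M$, so $\phi$ is invariant. Both conclusions are contradictions.

\smallskip
\noindent\textbf{Case 2.} $\nu$ is off-diagonal.

By symmetry let $\nu=(1,0;Y)$. Here $D\geq3$, and
\begin{equation}\label{vanish}
\text{every proper polynomial of degree $D-1$ from $1$ to $0$ vanishes on $M$.}
\end{equation}
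By Lemma~\ref{span} there is $f=g\,uw\cdots w$ with $\phi(f)\neq0$, where $g$ is a product of excursions and commutators. In particular, $f$ does not vanish on $M$.

Suppose that $Y$ contains a $w$-arrow. Then an excursion of $g$, or the final string, begins with two arrows $u'w'$. So $f$ arises from a proper polynomial of degree $D-1$ by the substitution $u'\mapsto u'w'$. This contradicts \eqref{vanish}.

Suppose next that $Y$ contains a $v$-arrow. Then $g$ involves an excursion $u'v'$. Write $g=h(u'v')$, where $h(a)$ has a new $a$-arrow $a$ in place of this excursion. Both $h_1=h(e)$ and $h_0(a)=h(a)-h_1a$ are proper, and
\[
f=h_0(u'v')\,u+h_1u'(v'u).
\]
The two terms are substitution instances of $h_0(a)u$ and $h_1u'w$, which are proper of degree $D-1$. This again contradicts \eqref{vanish}.

So $Y$ consists of $a$-arrows and a single arrow $u$, and $\Gamma_\nu=\Gamma_{D-1}u$. Let $R$ be the quotient of $M_{11}$ by the annihilator of the left module $M_{10}$. By \eqref{vanish}, $\Gamma_{D-2}\subseteq\Id(R)$. By Lemma~\ref{unital}(1), the functional $g\mapsto\phi(gu)$ is alternating. Hence $D-1$ is even and $\phi$ is a multiple of $s'_{D-1}$.
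\end{proof}

\begin{theorem}\label{main}
Let $A$ be an algebra over a field of characteristic zero, and let $d\geq1$. The following conditions are equivalent:
\begin{enumerate}
\item There is $\alpha>0$ such that $c_n^z(A)\leq\alpha n^d$ for all $n\geq1$.
\item $A$ is PI-equivalent to the direct sum of a nilpotent algebra and finitely many, possibly no, algebras from $\mathcal L_d$.
\item $Q\notin\var(A)$ for all $Q\in\mathcal J_d$.
\item $A$ has an ideal $C\subseteq Z(A)$ such that $c_n(A/C)=\mathcal O(n^d)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{reduction} and Proposition~\ref{degree} give $(1)\Rightarrow(2)$, and Remark~\ref{upper} gives $(4)\Rightarrow(1)$.

Assume (2), and let $B\sim_TA$ be the direct sum in question. By Proposition~\ref{degree}, $B$ has a central ideal $C'$ with $c_n(B/C')=\mathcal O(n^d)$. Then $\Id(B/C')\subseteq\Id^z(B)=\Id^z(A)$. So the values of $\Id(B/C')$ on $A$ span a central ideal $C$, and $A/C\in\var(B/C')$. This proves (4).

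By Proposition~\ref{degree} and Lemma~\ref{grassmann}, the central codimensions of each member of $\mathcal J_d$ have degree $d+1$ or $d+2$. Hence $(1)\Rightarrow(3)$.

Finally, suppose that (1) fails. We claim that some functional $\phi$ with $\zeta(\phi)>d$ occurs in $\var(A)$. If $c_n^z(A)$ is polynomially bounded, this is Lemma~\ref{reduction}. Otherwise $\var(A)$ contains $\G$ or $UT_2$. In the first case all $s_{2m}$ occur. In the second, $uw_1\cdots w_d\notin\Id(UT_2,e_{11})$, so a functional of the type of this path occurs by Lemma~\ref{occurs}(1).

Choose such a $\phi$ of least degree. We may take it irreducible. Then $\zeta(\psi)\leq d$ for all $\psi\prec\phi$. If $\zeta(\phi)=d+1$, then $M(\phi)\in\mathcal Z_{d+1}$ by Lemma~\ref{dropone}.

If $\zeta(\phi)\geq d+2$, then by Lemma~\ref{droptwo} we may assume that $\phi$ is $s_{2m}$, $s'_{2m}$ or $s''_{2m}$. By Lemma~\ref{grassmann}, the functional $\psi$ with index $2m-2$ in the same series satisfies $\psi\prec\phi$ and $\zeta(\psi)=\zeta(\phi)-2$. Hence $\zeta(\phi)=d+2$. For $s_{2m}$ this means $2m=d+4$, and for the other two it means $2m=d+1$. In every case $\var(A)$ contains a member of $\mathcal J_d$, so (3) fails.
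\end{proof}

\begin{corollary}\label{zminimal}
For every $d\geq0$, the $z$-minimal varieties of degree $d$ are exactly the varieties generated by the members of $\mathcal Z_d$. They correspond bijectively to the irreducible modules $FS_\nu\phi$ with $\phi$ as in \textup{(Z1)--(Z3)}.
\end{corollary}

\begin{proof}
By Lemma~\ref{reduction}, a $z$-minimal variety of degree $d$ contains some $M(\phi)$ with $\phi$ irreducible and $\zeta(\phi)=d$. It is then generated by this algebra. For such a $\phi$, Lemma~\ref{occurs}(2) shows that the functionals occurring in proper subvarieties of $\var(M(\phi))$ are exactly the $\psi\prec\phi$. By Lemma~\ref{reduction}, $\var(M(\phi))$ is $z$-minimal if and only if all of them satisfy $\zeta(\psi)<d$. Now apply Lemma~\ref{dropone}. The last assertion follows from Lemma~\ref{occurs}(2).
\end{proof}

\begin{corollary}\label{irredundant}
Let $d\geq1$. Any family that can replace $\mathcal J_d$ in Theorem~\ref{main} contains, up to PI-equivalence, every member of $\mathcal J_d$.
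\end{corollary}

\begin{proof}
Let $Q\in\mathcal J_d$. Since $Q$ fails condition (1), some member $X$ of the new family lies in $\var(Q)$. The algebra $X$ also fails (1), because $X\in\var(X)$. By Corollary~\ref{zminimal} and Lemmas~\ref{reduction} and~\ref{grassmann}, every proper subvariety of $\var(Q)$ satisfies (1). Hence $X\sim_TQ$.
\end{proof}

\section{Application to quadratic growth}

We now make the families $\mathcal L_2$ and $\mathcal J_2$ explicit. Besides $U_{1001}$, two constructions are needed that do not appear in \cite{CIV}.

Let $W$ be the unital algebra generated by $x,y$, subject to the relations that $[x,y]$ is central and that all words of length five vanish. It is a truncated enveloping algebra of the Heisenberg Lie algebra, so $[x,y]^2\neq0$ in $W$.

For $(\alpha:\beta)\in\mathbb P^1(F)$, let $R_{\alpha:\beta}$ be the subalgebra of $UT_6$ generated by
\[
e=e_{22}+e_{55},\qquad v=e_{12}+e_{45},\qquad u=e_{23}+e_{56},\qquad w=\alpha e_{36}+\beta e_{14}.
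\]

\begin{lemma}\label{Ltwo}
Up to PI-equivalence, $\mathcal L_2$ consists of the algebras $R_{\alpha:\beta}$ and the thirteen algebras
\begin{equation}\label{thirteen}
F,\ A_1,\ A_1^*,\ \G_2,\ A_4,\ A_4^*,\ A_5,\ A_6,\ A_7,\ K,\ U_{1001},\ \G_4,\ W.
\end{equation}
No two of these algebras are PI-equivalent.
\end{lemma}

\begin{proof}
We list the relevant spaces $\Gamma_\nu$ by Lemma~\ref{span}. In degree at most two, the nonzero ones are one-dimensional, spanned by
\[
e,\quad u,\quad v,\quad[a_1,a_2],\quad uw,\quad wv,\quad vu,\quad uv.
\]
By Example~\ref{path} and Lemma~\ref{grassmann}, they give the first eight algebras in \eqref{thirteen}.

In degree three there are four nonzero diagonal spaces:
\[
\Gamma_3,\qquad F[uv,a],\qquad Fuwv,\qquad Fvuw+Fwvu.
\]
The module $\Gamma_3$ is irreducible and gives $A_7$ by Lemma~\ref{recognize}. For the second space, $\pi(uva)=[uv,a]$ and $\pi(auv)=0$. So Example~\ref{path} gives $U_{1011}=K$. The third space gives $U_{1001}$.

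For the fourth space, $S_\nu$ is trivial. Let $\phi(vuw)=\alpha$ and $\phi(wvu)=\beta$. The ideal defining $M(\phi)$ is spanned by $\beta vuw-\alpha wvu$ and by the paths of positive length that are not subpaths of a path on which $\phi$ is nonzero. The matrices above satisfy
\[
uv=w^2=0,\quad vu=e_{13}+e_{46},\quad uw=\alpha e_{26},\quad wv=\beta e_{15},\quad vuw=\alpha e_{16},\quad wvu=\beta e_{16},
\]
and all other paths of length at least three vanish on them. Hence $M(\phi)\cong R_{\alpha:\beta}$.

It remains to find the invariant functionals on $\Gamma_4$. Here $C_\nu$ is the space of Lie polynomials, with character $\chi_{(3,1)}+\chi_{(2,1,1)}$, and $\Gamma_4/C_\nu$ has character $\chi_{(2,2)}+\chi_{(1^4)}$; see \cite[Chapter~12]{Drensky}. The sign character gives $\G_4$. Let $\phi$ have shape $(2,2)$. The values of $\Gamma_4$ on $W$ are determined by substitutions from $\{x,y\}$. So the Lie polynomials and the sign component vanish on $W$, while $[a_1,a_2][a_3,a_4]$ does not. Thus $\Gamma_4(W)$ is irreducible of shape $(2,2)$, and $\phi$ occurs in $\var(W)$. Also $\Gamma_k(W)=0$ for $k\geq5$. Since $\phi$ is not alternating, Lemma~\ref{unital}(1) shows that $\Gamma_3$, and hence $\Gamma_2$, does not vanish on $M(\phi)$. Lemma~\ref{recognize} gives $M(\phi)\sim_TW$.

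The last assertion follows from Lemma~\ref{occurs}(2).
\end{proof}

\begin{lemma}\label{Zthree}
Up to PI-equivalence, $\mathcal Z_3$ has sixteen members. They correspond to the irreducible modules in the following table. These are the summands of $\Gamma_\nu$ in the first two rows, and summands of $\Gamma_\nu/\Delta_\nu$ in the other three.
\[
\begin{array}{l|l|c}
\text{Type}&\text{Generators of the modules}&\text{Number}\\ \hline
1\to0&[a_1,a_2]u,\quad u_1vu_2\pm u_2vu_1,\quad u(w_1w_2\pm w_2w_1)&5\\
0\to1&v[a_1,a_2],\quad v_1uv_2\pm v_2uv_1,\quad (w_1w_2\pm w_2w_1)v&5\\
0\to0&w_1vuw_2\pm w_2vuw_1&2\\
1\to1,\text{ not pure}&[uwv,a],\quad [uv,a_1,a_2]+[uv,a_2,a_1]&2\\
\text{pure}&\text{the Lie polynomials of shapes $(3,1)$ and $(2,1,1)$}&2
\end{array}
\]
In each case the algebra is $M(\phi)$, for any functional $\phi$ on the ambient module that vanishes on its other irreducible summands.
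\end{lemma}

\begin{proof}
By Lemma~\ref{span}, the first two rows exhaust the off-diagonal types of degree three. Now let $\nu$ be diagonal of degree four.

For paths from $0$ to $0$, the space $\Delta_\nu$ is spanned by the elements in Lemma~\ref{span}(2) in which one of the two strings of $w$-arrows is empty. Only $w_1vuw_2$ and $w_2vuw_1$ remain.

For paths from $1$ to $1$ without $a$-arrows, $\Gamma_\nu=\Delta_\nu$. With one $a$-arrow, $\Gamma_\nu=F[uwv,a]$ and $\Delta_\nu=0$. With two $a$-arrows, $\Gamma_\nu$ has the basis
\[
uv[a_1,a_2],\qquad[a_1,a_2]uv,\qquad[uv,a_1,a_2]+[uv,a_2,a_1],
\]
and the first two elements span $\Delta_\nu$. There is no such type with exactly three $a$-arrows. In the pure type, the noninvariant irreducible functionals have shapes $(3,1)$ and $(2,1,1)$.

All the ambient modules are multiplicity free. So each listed summand determines exactly one irreducible submodule of the dual. Condition (Z3) does not apply, since $3$ is odd.
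\end{proof}

\begin{theorem}\label{quadratic}
For an algebra $A$ over a field of characteristic zero, the following conditions are equivalent:
\begin{enumerate}
\item There is $\alpha>0$ such that $c_n^z(A)\leq\alpha n^2$ for all $n\geq1$.
\item $A$ is PI-equivalent to the direct sum of a nilpotent algebra, some of the algebras \eqref{thirteen}, and at most two algebras $R_\lambda$ with $\lambda\in\mathbb P^1(F)$.
\item $\var(A)$ contains neither $\G_6$ nor any of the sixteen algebras of Lemma~\ref{Zthree}.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Theorem~\ref{main} with Lemmas~\ref{Ltwo} and~\ref{Zthree}. The functionals of two distinct algebras $R_\lambda$ span the dual of $Fvuw+Fwvu$. By Lemma~\ref{occurs}(1), a variety containing two of these algebras contains all of them. So two such summands suffice.
\end{proof}

\begin{remark}
The list in the proof of Lemma~\ref{Ltwo} also gives, up to PI-equivalence,
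\[
\mathcal L_1=\{F,A_1,A_1^*,\G_2,A_5,A_6\}\quad\mbox{ and }\quad\mathcal Z_2=\{A_4,A_4^*,A_7,K,\G_4\}.
\]
Lemma~\ref{recognize} shows that $A_8\sim_TH_2$ and $A_8^*\sim_TH_2^*$. So for $d=1$, the equivalence of (1)--(3) in Theorem~\ref{main} is \cite[Theorem~5.4]{CIV}. The restriction $d\geq1$ is needed in condition (3), since for $d=0$ one must also exclude $A_7$ \cite[Theorem~4.2]{CIV}.
\end{remark}

\begin{corollary}
There are exactly sixteen $z$-minimal varieties of degree three, and infinitely many of each degree $d\geq4$. The condition $c_n^z(A)=\mathcal O(n^d)$ can be expressed by excluding finitely many algebras from $\var(A)$ if and only if $d\leq2$.
\end{corollary}

\begin{proof}
The first assertion follows from Corollary~\ref{zminimal} and Lemma~\ref{Zthree}. For $d\geq4$, consider the type
\[
\nu=(1,0;\{u_1,u_2,v,w_1,\ldots,w_{d-3}\}).
\]
It has no $a$-arrows, so $\Gamma_\nu=\E_\nu$. The group $S_\nu$ has $d-2\geq2$ orbits on the paths, distinguished by the number of $w$-arrows preceding $v$. So the $S_\nu$-fixed functionals form a space of dimension $d-2$. Each line in this space is an irreducible submodule satisfying (Z1). By Corollary~\ref{zminimal}, different lines give different $z$-minimal varieties of degree $d$.

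Corollary~\ref{irredundant} now rules out a finite exclusion criterion for $d\geq3$. For $d\leq1$ such criteria are given in \cite{CIV}, and for $d=2$ in Theorem~\ref{quadratic}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Berele} A. Berele. \emph{Footnotes to a paper by Domokos.} arXiv:1501.03236 (2015).

\bibitem{CIV} W. Q. Cota, A. Ioppolo and A. C. Vieira. \emph{Varieties of associative algebras with slow central codimension growth.} arXiv:2611.01244 (2026).

\bibitem{CMQ} W. Q. Cota, L. H. S. Matos and P. Quintino. \emph{Varieties of associative algebras with quadratic codimension growth.} arXiv:2608.22966 (2026).

\bibitem{CN} W. Q. Cota and T. S. do Nascimento. \emph{On the multiplicities of the central cocharacter of algebras with polynomial identities.} J. Algebra 697 (2026) 11--37.

\bibitem{CV} W. Q. Cota and F. Veiga. \emph{Central and proper central codimensions: polynomial growth and stable multiplicities.} arXiv:2612.02282 (2026).

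\bibitem{Drensky} V. Drensky. \emph{Free Algebras and PI-Algebras.} Springer-Verlag, Singapore, 2000.

\bibitem{GLa} A. Giambruno and D. La Mattina. \emph{PI-algebras with slow codimension growth.} J. Algebra 284 (2005) 371--391.

\bibitem{GLP} A. Giambruno, D. La Mattina and V. M. Petrogradsky. \emph{Matrix algebras of polynomial codimension growth.} Israel J. Math. 158 (2007) 367--378.

\bibitem{GLZ} A. Giambruno, D. La Mattina and M. Zaicev. \emph{Classifying the minimal varieties of polynomial growth.} Canad. J. Math. 66 (2014) 625--640.

\bibitem{GZ01} A. Giambruno and M. Zaicev. \emph{A characterization of algebras with polynomial growth of the codimensions.} Proc. Amer. Math. Soc. 129 (2001) 59--67.

\bibitem{GZ19} A. Giambruno and M. Zaicev. \emph{Central polynomials of associative algebras and their growth.} Proc. Amer. Math. Soc. 147 (2019) 909--919.

\bibitem{JV} S. M. A. Jorge and A. C. Vieira. \emph{On minimal varieties of quadratic growth.} Linear Algebra Appl. 418 (2006) 925--938.

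\bibitem{Kem} A. R. Kemer. \emph{Varieties of finite rank.} In: Proc. 15th All-Union Algebraic Conf., vol. 2, Krasnoyarsk, 1979, p. 73 (in Russian).

\bibitem{RG} A. Regev. \emph{Existence of identities in $A\otimes B$.} Israel J. Math. 11 (1972) 131--152.

\bibitem{RegevCentral} A. Regev. \emph{Growth for the central polynomials.} Comm. Algebra 44 (2016) 4411--4421.

\bibitem{Reu} C. Reutenauer. \emph{S\'eries formelles et alg\`ebres syntactiques.} J. Algebra 66 (1980) 448--483.

\end{thebibliography}
\end{document}
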